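\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\obj}{\operatorname{obj}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\poly}{\mathrm{poly}}

\title{Pseudometric-Weighted Correlation Clustering via Degree Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{pseudometric-weighted correlation clustering}, the pairs of a
vertex set carry arbitrary signs, and the penalties for violating them
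form a pseudometric. Fan, Lee, and Lee recently gave a randomized
$(2+\eps)$-approximation running in time $n^{\poly(1/\eps)}$. We give a
short, elementary proof of their theorem. The algorithm is a
deterministic local search. It needs no initial approximation,
preclustering, spectral estimate, or LP hierarchy.

The main step is to find an improving cluster. The triangle inequality
places a minimal target inside an easily guessed set on which weights
are bounded by scaled products of positive degrees. One sampling lemma,
used twice, then reduces the search to linear programming. The same step
solves the cluster LP to within $1+\eps$ of its fractional optimum.
\end{abstract}

\section{Introduction}

Correlation clustering, introduced by Bansal, Blum, and
Chawla~\cite{BBC04}, asks for a partition that agrees as well as possible
with pairwise judgments of similarity. The pairs of an $n$-element set
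$V$ are divided into positive pairs $E^+$ and negative pairs $E^-$, and
each pair $uv$ has a weight $w_{uv}\ge0$. A pair \emph{disagrees} with a
partition $\Ccal$ if it is positive and separated, or negative and inside
one part. We write $\obj(\Ccal)$ for the total weight of disagreeing
pairs, and $\OPT$ for its minimum over all partitions.

General weights allow an $O(\log n)$-approximation~\cite{DEFI06}. In the
\emph{pseudometric-weighted} problem, $w$ satisfies the triangle
inequality. Here Charikar and Gao~\cite{CG24} achieved a constant factor.
Fan, Lee, and Lee lowered it to $10/3$~\cite{FLL25} and then to
$2+\eps$~\cite{FLL26}, the latter by solving the \emph{cluster LP} of Cao
et al.~\cite{CCL24}. The purpose of this paper is to give a simpler proof
of the $2+\eps$ bound.

\subsection{Our results}

Let $\LP\le\OPT$ denote the optimum of the cluster LP. As
in~\cite{FLL26}, zero weights and arbitrary weight ratios are permitted,
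and running times omit a factor polynomial in the encoding length of the
input.

\begin{theorem}[Main approximation theorem]\label{thm:main}
For every $\eps\in(0,1]$, a deterministic algorithm with running time
$n^{O(\eps^{-12})}$ finds, in any pseudometric-weighted instance, a
clustering of cost at most $(2+\eps)\LP\le(2+\eps)\OPT$.
\end{theorem}

\begin{theorem}[Solving the cluster LP]\label{thm:lp}
For every $\eps\in(0,1]$, a deterministic algorithm with running time
$n^{O(\eps^{-12})}$ finds, in any pseudometric-weighted instance, an
explicit feasible cluster-LP solution of value at most $(1+\eps)\LP$.
\end{theorem}

These imply Theorems~1.1 and~1.2 of~\cite{FLL26}, whose algorithms are
randomized, are compared with $\OPT$, and take time $n^{O(\eps^{-984})}$.
Beyond elementary probability, our proof of Theorem~\ref{thm:main} uses
only the polynomial-time solvability of linear programs. It does not pass
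through Theorem~\ref{thm:lp}, which also uses the ellipsoid method.

\subsection{The separation approach and the weighted obstacles}

\paragraph{The earlier proof.}
The proof in~\cite{FLL26} starts from the $10/3$-approximation, extracts
atoms from its output, and shows by an exchange argument that some optimum
keeps them intact. It selects admissible pairs of atoms by random walks,
analyzed through the inequalities of Ptolemy and Cheeger. It then solves a
high-order moment relaxation, samples clusters by correlated rounding,
repairs their coverage, and rounds the resulting cluster-LP solution. We
use none of these steps.

\paragraph{Approximate separation.}
We follow instead the route that Garc\'{\i}a-Soriano and
Schohn~\cite{GS26} took for unweighted instances. Let $c(S)$ be the
disagreement weight seen by the vertices of a cluster $S$. Given vertex
prices $q$, the task is to find a set $T$ with $q(T)>c(T)$, provided that
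some set $S$ has $q(S)>(1+\eps)c(S)$. As observed in~\cite{GS26}, such a
routine solves the cluster LP. It also implements the cluster-insertion
local search of Cohen-Addad et al.~\cite{CLP24}, whose local optima are
$2$-approximate.

\paragraph{Two obstacles.}
The routine of~\cite{GS26} measures sets by cardinality, and it extends to
weights in a fixed positive range. For a general pseudometric, however,
cardinality does not control weight. A second difficulty is that the
permitted error $\eps c(S)$ may be tiny compared with the weight inside
$S$, so a standard additive approximation is too weak. This is handled
in~\cite{GS26} by three different algorithms, according to the size of
$c(S)/|S|^2$.

\subsection{Technical overview}

\paragraph{Positive degrees as the measure.}
We measure a set by the sum of its positive degrees $d_v$. In a minimal
target $S$, every vertex sends noticeably more positive than negative
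weight into $S$. From this and the triangle inequality, the size $s$ and a
minimum-degree vertex $p$ of $S$ determine a set $X\supseteq S$ on which
$w_{uv}\le8d_ud_v/(sd_p)$. This is our only use of the triangle inequality.

\paragraph{One sampling lemma, used twice.}
Inside $X$, a constant-size sample of a set $D$ estimates the weight from a
vertex to $D$ with error proportional to the measure of $D$. A sample of
$S$ yields a superset $U$ whose excess $U\setminus S$ has measure
$O(c(S)/\eps^2)$. We then sample \emph{the excess}. The error is now
proportional to $c(S)$, however small $c(S)$ is, so no case distinction is
needed. The algorithm enumerates all possible samples.

\paragraph{Relation to other results.}
Besides the overall route, we take from~\cite{GS26} the ideas of studying
an extremal violated set and of enclosing it by neighborhood thresholds. A
superset with excess proportional to the cost appears in their small-cost
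case. Enumerating samples in order to linearize a quadratic program is due
to Arora, Karger, and Karpinski~\cite{AKK99}. That metrics behave like
dense instances after the vertices are reweighted is the idea behind
\cite{FK01,FKKV05}. Our condition~\eqref{eq:cohesive} and
Lemma~\ref{lem:degree} are counterparts of the regularity conditions and
the pair-volume comparison in~\cite[Lemma~3.5 and Claim~3.7]{FLL26}. What
we add is the guessable set $X$ and the single two-sample argument that
covers all cost ranges.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} contains
the sampling argument, and Section~\ref{sec:sep} turns it into a separation
routine. Section~\ref{sec:construct} derives the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pseudometric-weighted correlation clustering}

The weights satisfy $w_{uv}=w_{vu}\ge0$, $w_{vv}=0$, and
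$w_{uv}\le w_{ua}+w_{av}$ for all $u,v,a\in V$. After clearing
denominators, they are integers. Accuracy parameters are rationals in
$(0,1]$.

Let $W^+$ and $W^-$ be the symmetric weight matrices of the positive and
negative pairs, and let $M:=W^+-W^-$. All three have zero diagonal. Write
$\one_A$ for the indicator vector of $A\subseteq V$, and $e_v$ for
$\one_{\{v\}}$. Put
\[
  w^\pm(A,B):=\one_A^\top W^\pm\one_B,
  \qquad w(A,B):=w^+(A,B)+w^-(A,B),
\]
omitting braces around singletons. For a vector $q$, put
$q(A):=\sum_{v\in A}q_v$. The \emph{degree} of $v$ is $d_v:=w^+(v,V)$. We
assume $d(V)>0$, since otherwise the partition into singletons costs
nothing.

For $S\subseteq V$, define
\begin{equation}\label{eq:cost}
  c(S):=w^+(S,V\setminus S)+w^-(S,S)=d(S)-\one_S^\top M\one_S.
\end{equation}
Thus $c(\emptyset)=0$, $c(\{v\})=d_v$, and
$\sum_{S\in\Ccal}c(S)=2\obj(\Ccal)$ for every partition $\Ccal$.

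\subsection{Cluster LP}

The cluster LP~\cite{CCL24} has a variable $z_S$ for each nonempty
$S\subseteq V$:
\[
  \LP:=\min\Bigl\{\tfrac12\sum_Sc(S)z_S\;:\;
     \sum_{S\ni v}z_S=1\ \text{ for all }v\in V,\quad z\ge0\Bigr\}.
\]
With $x_{uv}:=1-\sum_{S\supseteq\{u,v\}}z_S$, the objective takes the usual
form $\sum_{E^+}w_{uv}x_{uv}+\sum_{E^-}w_{uv}(1-x_{uv})$. Partitions give
feasible solutions, so $\LP\le\OPT$. Every feasible $z$ and every vector
$q$ satisfy $q(V)=\sum_Sq(S)z_S$. Hence
\begin{equation}\label{eq:duality}
  q(S)\le(1+\eps)c(S)\ \text{ for all }S\subseteq V
  \quad\Longrightarrow\quad q(V)\le2(1+\eps)\LP.
\end{equation}

\section{Localization by degree sampling}\label{sec:local}

\paragraph{Parameters.}
Fix $\eps\in(0,1]$ and set
\[
  \gamma:=\frac\eps4\le\frac14,\qquad
  \delta:=\frac{\gamma^6}{400},\qquad
  k:=\bigl\lceil(16/\delta)^2\bigr\rceil=O(\eps^{-12}).
\]
Call a nonempty set $S$ \emph{cohesive} if
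\begin{equation}\label{eq:cohesive}
  (M\one_S)_v=w^+(v,S)-w^-(v,S)>\gamma d_v
  \qquad\text{for every }v\in S.
\end{equation}

\begin{theorem}[Localization]\label{thm:local}
In deterministic time $n^{O(\eps^{-12})}$, one can list pairs $(U,a)$, with
$U\subseteq V$ and $a\in\mathbb Q^V$, such that for every cohesive set $S$
some listed pair satisfies
\[
  S\subseteq U
  \qquad\text{and}\qquad
  \sum_{v\in U}\bigl|(M(\one_S-a))_v\bigr|\le\frac\eps2\,c(S).
\]
\end{theorem}

Let $\Ycal$ be the set of all vectors
\[
  \frac tk\sum_{i=1}^j\frac{e_{u_i}}{d_{u_i}},
\]
where $0\le j\le k$, the $u_i$ are vertices of positive degree (repetitions
allowed), and $t\in[1,2d(V)]$ is a power of two. These vectors are
nonnegative, and $|\Ycal|\le(n+1)^k(2+\log_2d(V))$.
Algorithm~\ref{alg:list} produces the list.

\begin{algorithm}[htbp]
\caption{ListCandidates}\label{alg:list}
\begin{algorithmic}[1]
\ForAll{$p\in V$, $s\in\{1,\ldots,n\}$, and $y,y'\in\Ycal$}
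  \State $X\gets\{v\in V: d_v\ge d_p\text{ and }s\,w_{vp}\le4d_v\}$
  \State $R\gets\{v\in X:(W^+y)_v\ge\gamma d_v/2\}$
  \State $U\gets\{v\in X:w^+(v,R)\ge\gamma d_v/2\}$
  \State Add $(U,\ \one_U-y')$ to the list
\EndFor
\end{algorithmic}
\end{algorithm}

For the rest of the section, fix a cohesive set $S$. Let $s:=|S|$, let $p$
be a vertex of minimum degree in $S$, and let $X$ be the set that the
algorithm forms from $p$ and $s$. Put $\Lambda:=sd_p$. It remains to choose
$y$ and $y'$.

\subsection{Bounding weights by degrees}

\begin{lemma}[Degree-product bound]\label{lem:degree}
We have $d_p>0$ and $S\subseteq X$. Moreover,
\begin{gather}
  w_{uv}\le\frac{8d_ud_v}{\Lambda}\qquad\text{for all }u,v\in X,
  \label{eq:product}\\
  c(S)\le d(S)\le\frac{4\Lambda}{\gamma}.\label{eq:volume}
\end{gather}
\end{lemma}
\begin{proof}
For $v\in S$, cohesion gives $w^-(v,S)<w^+(v,S)\le d_v$. Hence $d_v>0$ and
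$w(v,S)\le2d_v$. Summing $w_{vp}\le w_{vu}+w_{up}$ over $u\in S$ gives
\[
  s\,w_{vp}\le w(v,S)+w(p,S)\le2d_v+2d_p\le4d_v,
\]
so $S\subseteq X$. If $u,v\in X$, then $d_u,d_v\ge d_p$, and therefore
\[
  w_{uv}\le w_{up}+w_{pv}\le\frac{4(d_u+d_v)}s\le\frac{8d_ud_v}{sd_p}.
\]
Finally, sum \eqref{eq:cohesive} over $S$ and use the triangle inequality
through $p$:
\[
  0\le\gamma d(S)\le\one_S^\top M\one_S\le w(S,S)\le2s\,w(p,S)\le4\Lambda.
\]
Together with \eqref{eq:cost}, this proves \eqref{eq:volume}.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
For every $D\subseteq X$, there is a random vector $y\in\Ycal$ with
$\E[y]=\one_D$ such that, for $B\in\{W^+,M\}$ and every $v\in X$,
\[
  \E\bigl|(B(y-\one_D))_v\bigr|\le\frac{\delta\,d(D)\,d_v}{\Lambda}.
\]
\end{lemma}
\begin{proof}
If $D=\emptyset$, take $y=0$. Otherwise $d(D)\ge d_p\ge1$, and we choose a
power of two $t$ with $d(D)\le t\le2d(D)$. Let $\xi$ equal $(t/d_u)e_u$
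with probability $d_u/t$ for each $u\in D$, and $0$ with the remaining
probability. Let $y$ be the average of $k$ independent copies of $\xi$.
Then $y\in\Ycal$ and $\E[y]=\one_D$. Since $|B_{vu}|\le w_{uv}$, the bound
\eqref{eq:product} shows that always
\[
  |(B\xi)_v|\le\frac{8t\,d_v}{\Lambda}\le\frac{16\,d(D)\,d_v}{\Lambda}.
\]
The standard deviation of $(By)_v$ is thus at most
$16\,d(D)d_v/(\Lambda\sqrt k)$. This bounds its mean absolute deviation,
and $16/\sqrt k\le\delta$.
\end{proof}

\subsection{Constructing the pair $(U,a)$}

A sample of $S$ gives a set $R$ containing most of $S$. The second
threshold recovers the rest.

\begin{lemma}[A superset with small excess]\label{lem:superset}
For some $y\in\Ycal$, the set $U$ of Algorithm~\ref{alg:list} satisfies
$S\subseteq U$ and $d(U\setminus S)\le13\,c(S)/\gamma^2$.
\end{lemma}
\begin{proof}
Draw $y$ from Lemma~\ref{lem:sample} with $D=S$. Each $v\in S\setminus R$
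has $(W^+y)_v<\gamma d_v/2$, whereas $(W^+\one_S)_v>\gamma d_v$ by
cohesion. Using \eqref{eq:volume}, we obtain
\[
  \E[d(S\setminus R)]
  \le\frac2\gamma\sum_{v\in S}\E\bigl|(W^+(y-\one_S))_v\bigr|
  \le\frac{2\delta\,d(S)^2}{\gamma\Lambda}
  \le\frac{32\delta\Lambda}{\gamma^3}
  \le\frac{\gamma\Lambda}{48}.
\]
The definition of $R$ and the nonnegativity of $W^+y$ give
\[
  \E[d(R\setminus S)]
  \le\frac2\gamma\sum_{v\notin S}\E[(W^+y)_v]
  =\frac2\gamma\,w^+(V\setminus S,S)
  \le\frac{2c(S)}\gamma.
\]
By Markov's inequality, each of these two random variables exceeds three
times its bound with probability at most $1/3$. We may therefore fix $y$
with
\[
  d(S\setminus R)\le\frac{\gamma\Lambda}{16},
  \qquad d(R\setminus S)\le\frac{6c(S)}\gamma.
\]
For every $v\in S$, cohesion and \eqref{eq:product} now give
\[
  w^+(v,R)\ge w^+(v,S)-w(v,S\setminus R)
  \ge\gamma d_v-\frac{8d_v\,d(S\setminus R)}\Lambda
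  \ge\frac{\gamma d_v}2.
\]
Hence $S\subseteq U$. Also, by the definition of $U$,
\[
  \frac\gamma2\,d(U\setminus S)
  \le w^+(V\setminus S,R)
  \le w^+(V\setminus S,S)+d(R\setminus S)
  \le\Bigl(1+\frac6\gamma\Bigr)c(S).
\]
The lemma follows because $2\gamma+12\le13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Algorithm~\ref{alg:list} makes $n^2|\Ycal|^2$ iterations, which gives the
running time. Fix $y$ and $U$ as in Lemma~\ref{lem:superset}. By
\eqref{eq:volume},
\[
  d(U)\le\Bigl(1+\frac{13}{\gamma^2}\Bigr)d(S)\le\frac{56\Lambda}{\gamma^3}.
\]
Draw $y'$ from Lemma~\ref{lem:sample} with $D=U\setminus S$, and let
$a=\one_U-y'$. Then $\one_S-a=y'-\one_D$. Since $U\subseteq X$,
\[
  \E\sum_{v\in U}\bigl|(M(\one_S-a))_v\bigr|
  \le\frac{\delta\,d(D)\,d(U)}\Lambda
  \le\frac{13\cdot56\,\delta}{\gamma^5}\,c(S)
  \le2\gamma\,c(S)=\frac\eps2\,c(S).
\]
Some $y'\in\Ycal$ therefore gives the required pair.
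\end{proof}

\section{Finding one violated set}\label{sec:sep}

\begin{theorem}[Approximate separation]\label{thm:sep}
Given $q\in\mathbb Q^V$, a deterministic algorithm with running time
$n^{O(\eps^{-12})}$ either returns a set $T$ with $q(T)>c(T)$ or accepts
$q$. It accepts only if $q(S)\le(1+\eps)c(S)$ for every $S\subseteq V$.
\end{theorem}

The prices $q_v$ may be negative. We first show that only singletons and
cohesive sets matter.

\begin{lemma}[Minimal violated sets]\label{lem:minimal}
Suppose that $q_v\le d_v$ for all $v$. Then every inclusion-minimal set $S$
with $q(S)>(1+\eps)c(S)$ is cohesive.
\end{lemma}
\begin{proof}
Such a set is nonempty. For $v\in S$, minimality gives
$q(S\setminus\{v\})\le(1+\eps)c(S\setminus\{v\})$. Subtracting and using
\eqref{eq:cost},
\[
  d_v\ge q_v>(1+\eps)\bigl(c(S)-c(S\setminus\{v\})\bigr)
  =(1+\eps)\bigl(d_v-2(M\one_S)_v\bigr).
\]
Hence $(M\one_S)_v>\eps d_v/(2+2\eps)\ge\gamma d_v$.
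\end{proof}

\begin{lemma}[Linearization]\label{lem:linear}
Given $q$, $U$, and $a$, one can compute in polynomial time a set $T$ such
that, for every $S\subseteq U$,
\[
  c(T)-q(T)\le c(S)-q(S)+2\sum_{v\in U}\bigl|(M(\one_S-a))_v\bigr|.
\]
\end{lemma}
\begin{proof}
On the box of vectors $x\in[0,1]^V$ that vanish outside $U$, define
\begin{align*}
  f(x)&:=(d-q)^\top x-x^\top Mx,\\
  r(x)&:=\sum_{v\in U}\bigl|(M(x-a))_v\bigr|,\\
  F(x)&:=(d-q)^\top x-x^\top Ma+r(x).
\end{align*}
By \eqref{eq:cost}, $f(\one_S)=c(S)-q(S)$. On the box we have
$F(x)-f(x)=x^\top M(x-a)+r(x)$ and $|x^\top M(x-a)|\le r(x)$, so
\[
  f\le F\le f+2r.
\]
Minimizing $F$ over the box is a linear program, with one auxiliary
variable for each absolute value. Let $x^*$ be a minimizer. As $M$ has zero
diagonal, $f$ is affine in each coordinate. We can thus move the fractional
coordinates of $x^*$ to $0$ or $1$, one at a time, without increasing $f$.
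The resulting vector $\one_T$ satisfies
\[
  f(\one_T)\le f(x^*)\le F(x^*)\le F(\one_S)\le f(\one_S)+2r(\one_S).
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
If $q_v>d_v=c(\{v\})$ for some $v$, return $\{v\}$. Otherwise apply
Lemma~\ref{lem:linear} to every pair listed by Theorem~\ref{thm:local}.
Return any resulting set $T$ with $q(T)>c(T)$, and accept if there is none.

Suppose that no singleton is returned and that $q(S)>(1+\eps)c(S)$ for some
$S$. Choose $S$ minimal, so that it is cohesive by Lemma~\ref{lem:minimal}.
The pair that Theorem~\ref{thm:local} provides for $S$ yields a set $T$ with
\[
  c(T)-q(T)\le c(S)-q(S)+\eps c(S)<0.
\]
Hence the algorithm does not accept.
\end{proof}

\section{Constructing the clustering and the cluster-LP solution}
\label{sec:construct}

Both reductions below are known in other settings~\cite{CLP24,GS26,KK82},
and we prove them in the form needed here. Let $\eta\in(0,1]$ denote the
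target accuracy, and $\eps$ the accuracy passed to Theorem~\ref{thm:sep}.

\paragraph{Local search.}
To \emph{insert} a nonempty set $T$ into a clustering, remove its vertices
from their clusters and make $T$ a new cluster.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\eps:=\eta/5$ and start from the partition into singletons. Given the
current clustering $\Ccal$, let $b_v$ be the weight of the disagreeing
pairs containing $v$. Apply Theorem~\ref{thm:sep} to the prices
\[
  q_v:=\frac{b_v}2-\frac\eps n\obj(\Ccal).
\]
If it returns a set $T$, insert $T$ and repeat. If it accepts, output
$\Ccal$.

A returned set $T$ is nonempty, and its insertion affects only the pairs
meeting $T$. These pairs cost at least $b(T)/2$ before the insertion and at
most $c(T)$ after it. Since $c(T)<q(T)$, the new clustering $\Ccal'$
satisfies
\[
  \obj(\Ccal')<\obj(\Ccal)-\frac{b(T)}2+q(T)
  \le\Bigl(1-\frac\eps n\Bigr)\obj(\Ccal).
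\]
Costs are nonnegative integers and the initial cost is $d(V)/2$. There are
therefore $O(n\eps^{-1}\log d(V))$ insertions, and all prices have
polynomial encoding length.

When the prices are accepted, \eqref{eq:duality} gives
$(1-\eps)\obj(\Ccal)=q(V)\le2(1+\eps)\LP$. Finally,
$2(1+\eps)/(1-\eps)\le2+5\eps=2+\eta$ because $\eps\le1/5$.
\end{proof}

\paragraph{The cluster-LP solution.}
We use the ellipsoid method in the following
form~\cite[Theorem~6.4.1]{GLS88}. Let $P\subseteq\mathbb R^n$ be a
polyhedron defined by inequalities of encoding length at most $\varphi$
each. Suppose that an oracle, given a rational point, either confirms that
it lies in $P$ or returns a defining inequality that it violates. Then a
deterministic algorithm, given $n$, $\varphi$, and the oracle, finds a point
of $P$ or declares $P$ empty using $\poly(n,\varphi)$ steps and queries.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
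First run Theorem~\ref{thm:main} with accuracy $1$. If the clustering has
cost zero, return it as an LP solution. Otherwise its cost is at least $1$,
so $\LP\ge1/3$.

Set $\eps:=\eta/3$. For $\tau>0$, run the ellipsoid method on
\[
  P_\tau:=\{q\in\mathbb R^V:\ q(V)\ge2\tau,\ \
              q(S)\le c(S)\text{ for all }S\subseteq V\}.
\]
Answer each query by checking the first inequality and then calling
Theorem~\ref{thm:sep}. Abandon the run if that call accepts. There are two
cases.
\begin{enumerate}
\item The run is abandoned or finds a point of $P_\tau$. Then
  $\tau\le(1+\eps)\LP$ by \eqref{eq:duality}.
\item The run declares $P_\tau$ empty. Let $\Fcal$ be the polynomial-size
  family of sets returned during the run. The same answers are valid for
  the polyhedron defined by $q(V)\ge2\tau$ and the constraints of $\Fcal$
  alone, so that polyhedron is empty too. Hence
  \[
    \max\{q(V)/2:\ q(S)\le c(S)\text{ for all }S\in\Fcal\}<\tau,
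  \]
  where $q=0$ is feasible. By LP duality, the cluster LP restricted to the
  variables $z_S$ with $S\in\Fcal$ has a feasible solution of value less
  than $\tau$. We compute one in polynomial time.
\end{enumerate}
Try $\tau=(1+\eps)^j/3$ for $j=0,1,\ldots$ until the second case occurs.
It does not occur at $j=0$, because $\LP\ge1/3$. It must occur once
$\tau>(1+\eps)\LP$, and thus within $O(\eps^{-1}\log d(V))$ runs. The
preceding run fell under the first case, so the final $\tau$ is at most
$(1+\eps)^2\LP\le(1+\eta)\LP$.
\end{proof}

\section*{Discussion}

The pseudometric enters only through Lemma~\ref{lem:degree}. Everything
after that lemma concerns weights bounded by products of degrees. The list
in Theorem~\ref{thm:local} does not depend on the prices and can be
computed once. Its size accounts for the exponent $O(\eps^{-12})$, which we
have not optimized. For unweighted instances, the routine of~\cite{GS26} is
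faster, with running time $2^{\poly(1/\eps)}n^{O(1)}$. We do not obtain such
a bound for pseudometric weights, and we do not address factors below two.

\end{document}
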